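\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title[Invertibility of $\Psi$DO's of type (1,1)]{Invertibility of pseudo-differential operators of type (1,1) on Triebel-Lizorkin and Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For operators of type $(1,\delta)$ with $\delta<1$, invertibility does not depend on the Besov or Triebel-Lizorkin space. We determine what replaces this when $\delta=1$. Invertibility on $B_p^{s,q}$ is independent of $q$, and we classify all sets of points $(1/p,s)$, $0<p\leq\infty$, on which an operator of type $(1,1)$ can be invertible. They are chains of convex regions whose boundaries have slopes in $[0,d]$, and each region carries a different inverse. For invertibility on $F_p^{s,q}$, invertibility on $B_p^{s,p}$ is necessary, and invertibility on both $B_p^{s,p}$ and $B_q^{s,q}$ is sufficient. Neither condition can be improved.
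\end{abstract}

\subjclass[2020]{Primary 47G30; Secondary 42B35, 47A10}
\keywords{pseudo-differential operator, spectral invariance, Triebel-Lizorkin spaces}
\maketitle

\section{\textbf{Introduction}}

We write $Op\mathcal{S}^m_{1,\delta}$ for the set of operators
\[
T_{[a]}f(x)=\int_{\mathbb{R}^d}a(x,\xi)\widehat f(\xi)e^{2\pi i\langle x,\xi\rangle}d\xi,\qquad
|\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|\lesssim_{\alpha,\beta}(1+|\xi|)^{m-|\alpha|+\delta|\beta|}.
\]
The case $\delta=1$ arises when nonlinear equations are linearized by the method of Bony \cite{Bo} and Meyer \cite{Me}. These operators need not be bounded on $L^2$ when $m=0$ \cite{Chi}. Their continuity is governed by the numbers $\tau_p=d(1/p-1)_+$ and $\tau_{p,q}=\max(\tau_p,\tau_q)$.

\begin{theoremA}
Let $0<p,q\leq\infty$. Every $T\in Op\mathcal{S}^m_{1,1}$ is bounded from $B_p^{s+m,q}$ into $B_p^{s,q}$ when $s>\tau_p$, and from $F_p^{s+m,q}$ into $F_p^{s,q}$ when $s>\tau_{p,q}$.
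\end{theoremA}

This is due to Runst \cite{Ru}, Torres \cite{To} and Johnsen \cite{Jo}, and to Park \cite{Park} for $F_\infty^{s,q}$. Park also proved that the thresholds are optimal for Besov spaces and for $F_p^{s,q}$ with $p<\infty$. No restriction on $s$ is needed in the subclass $Op\widetilde{\mathcal{S}}^m_{1,1}$ of Bourdaud \cite{Bou} and H\"ormander \cite{Ho}, which consists of the operators whose adjoints are also in $Op\mathcal{S}^m_{1,1}$.

With continuity settled, we ask on which of these spaces the equation $Tu=f$ is uniquely solvable. For $\delta<1$ the answer does not depend on the space. This is the spectral invariance theorem of Beals \cite{Be}, Ueberberg \cite{Ue}, Leopold and Schrohe \cite{LS}, and Leopold and Triebel \cite{LT}. Versions for non-smooth symbols, again with $\delta<1$, are in \cite{AP1,AP2}.

For $\delta=1$ spectral invariance fails. The basic examples are the almost diagonal operators of Lemari\'e and Tchamitchian, which are invertible on $L^2$ but not on all $L^p$; see \cite[Chapter 8]{MC} and \cite{Tch}. The only general information that we know of comes from interpolation theory: in the interior of an interpolation scale, invertibility is an open condition and nearby inverses agree \cite{Sh,KM}.

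We solve the problem completely for Besov spaces, by characterizing the sets of points $(1/p,s)$ on which an operator of type $(1,1)$ can be invertible. These sets satisfy constraints that interpolation does not give. For instance, invertibility on $H^{s}$ and $H^{s+d/2}$ forces invertibility on the H\"older-Zygmund space $B_\infty^{s,\infty}$. They may nevertheless have infinitely many components, with a different inverse on each. (Incompatible inverses are known to occur for boundary value problems on unbounded domains \cite{Ax}.)

For Triebel-Lizorkin spaces and $m=0$ we prove the inclusions of spectra
\[
\operatorname{sp}(T;B_p^{s,p})\subset\operatorname{sp}(T;F_p^{s,q})\subset\operatorname{sp}(T;B_p^{s,p})\cup\operatorname{sp}(T;B_q^{s,q}).
\]
They are the counterpart, for a single operator, of the formula $\tau_{p,q}=\max(\tau_p,\tau_q)$. Each of the two resulting conditions for invertibility is exact for suitable operators. We do not classify the possibilities between them.

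Section \ref{statements} contains the statements. In Section \ref{key} we pass to wavelet matrices and prove the key lemmas. The constraints are proved in Section \ref{positive}, and the operators showing that there are no others are built in Section \ref{negative}.

\section{Statements of main results}\label{statements}

\subsection*{Notations}
A dyadic cube $Q$ has side length $l(Q)$, level $-\log_2l(Q)$, lower left corner $x_Q$, and indicator $\chi_Q$. Its concentric dilates are $rQ$. The Hardy-Littlewood maximal operator is $\MM$.

Let $\PP=[0,\infty)\times\mathbb{R}$, with the relative topology. For $z=(u,s)\in\PP$ we put
\[
p=1/u,\qquad \sigma=s-du,\qquad \tau(u)=d(u-1)_+.
\]
Subscripts and primes on $z$ carry over to $u,s,\sigma$. We write $z\preceq z'$ if $s\leq s'$ and $\sigma\leq\sigma'$, and $z\prec z'$ if both inequalities are strict.

\subsection*{Function spaces}
Let $f=\sum_{j\geq0}f_j$ be a Littlewood-Paley decomposition and let $g_j=2^{js}|f_j|$. The quasi-norms of $B_p^{s,q}$ and $F_p^{s,q}$ are those of $\{g_j\}$ in $l^q(L^p)$ and $L^p(l^q)$. When $q<p=\infty$ the latter is replaced by
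\[
\sup_{P\text{ dyadic},\ l(P)\leq1}\Big(\frac1{|P|}\int_P\sum_{2^{-j}\leq l(P)}g_j^q\Big)^{1/q}.
\]
We treat two settings together:
\begin{enumerate}
\item[(a)] $T\in Op\mathcal{S}^m_{1,1}$ and $\Omega=\{z\in\PP:s>\tau(u)\}$;
\item[(b)] $T\in Op\widetilde{\mathcal{S}}^m_{1,1}$ and $\Omega=\PP$.
\end{enumerate}
In (a), $Tf$ is defined as in \cite{Park}, as the limit of the operators whose symbols are smoothed in $x$ and truncated in $\xi$ at frequency $2^N$. In (b), $T$ acts continuously on $S'$. We call $T$ \emph{invertible on} $B_p^{s,q}$ if it maps $B_p^{s+m,q}$ bijectively onto $B_p^{s,q}$, and likewise for $F_p^{s,q}$. Put
\[
\RR(T)=\{(1/p,s)\in\Omega: T\text{ is invertible on }B_p^{s,p}\}.
\]

\begin{definition}\label{admissible}
A set $U\subset\PP$ is \emph{admissible} if $U=\{(u,s):\alpha(u)<s<\beta(u)\}$, where
\begin{enumerate}
\item[(i)] $\alpha\leq\beta$ are nondecreasing and $d$-Lipschitz on $[0,\infty)$;
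\item[(ii)] $\alpha(u)=\alpha(1)+d(u-1)$ for $u\geq1$;
\item[(iii)] on every interval on which $\alpha<\beta$, $\alpha$ is convex and $\beta$ is concave.
\end{enumerate}
We allow $\alpha\equiv-\infty$ and $\beta\equiv+\infty$.
\end{definition}

\subsection{Positive results}

\begin{theorem}\label{besov}
In either setting, $\RR(T)$ is admissible. For $(1/p,s)\in\Omega$ and $0<q\leq\infty$, $T$ is invertible on $B_p^{s,q}$ if and only if $(1/p,s)\in\RR(T)$. The inverses at two points of $\RR(T)$ agree on Schwartz functions if and only if the points lie in the same component.
\end{theorem}

\begin{theorem}\label{triebel}
Let $0<p,q\leq\infty$, and in setting {\rm(a)} let $s>\tau_{p,q}$.
\begin{enumerate}
\item If $T$ is invertible on $F_p^{s,q}$, then $(1/p,s)\in\RR(T)$.
\item If $(1/p,s)$ and $(1/q,s)$ belong to $\RR(T)$, then $T$ is invertible on $F_p^{s,q}$.
\end{enumerate}
\end{theorem}

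Thus solvability in two Hilbert spaces gives $L^p$ and Schauder estimates with no loss of derivatives.

\begin{corollary}\label{hilbert}
Let $s_0\leq s_1$, with $s_0>0$ in setting {\rm(a)}. If $T$ is invertible on $H^{s_0}$ and $H^{s_1}$, then it is invertible on $B_p^{s,q}$ whenever
\begin{equation}\label{diamond}
s_0+d(1/p-1/2)_+\leq s\leq s_1-d(1/2-1/p)_+.
\end{equation}
It is invertible on $F_p^{s,q}$ if in addition \eqref{diamond} holds with $q$ in place of $p$.
\end{corollary}

\subsection{Negative results}

\begin{theorem}\label{realize}
For every admissible $U$ and every $m\in\mathbb{R}$ there is $T\in Op\widetilde{\mathcal{S}}^m_{1,1}$ with $\RR(T)=U$. It can be chosen so that, for all $s\in\mathbb{R}$ and $0<p,q\leq\infty$, it is invertible on $F_p^{s,q}$ if and only if both $(1/p,s)$ and $(1/q,s)$ belong to $U$.
\end{theorem}

Together with Theorem \ref{besov} this gives the classification.

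\begin{corollary}
In either setting, the sets $\RR(T)$ are exactly the admissible subsets of $\Omega$.
\end{corollary}

\begin{remark}
Three choices of $U$ illustrate the theorem.

(1) Take $\alpha=s_0-\epsilon+d(u-1/2)_+$ and $\beta=\max(\alpha,s_1+\epsilon-d(1/2-u)_+)$. This shows that no space can be added in Corollary \ref{hilbert}.

(2) Let $T$ be invertible on $B_\infty^{s_0,\infty}$ and on $H^{s_1}$. By Lemma \ref{comparable} below the two inverses agree unless $0<s_1-s_0<d/2$. In that range put $\bar s=(s_0+s_1)/2$, $\alpha=\bar s-d(1/4-u)_++\tau(u)$ and $\beta=\bar s+d(u-1/4)_+$. We obtain an equation with Schwartz data whose unique H\"older solution differs from its unique Sobolev solution.

(3) For any open $O\subset(0,1)$ take $\alpha,\beta=\frac d2\big(\min(u,1)\mp\operatorname{dist}(u,\mathbb{R}\setminus O)\big)+\tau(u)$. Then $T$ is invertible on $B_p^{s,p}$ for some $s$ exactly when $1/p\in O$.
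\end{remark}

\begin{remark}
The other extreme in Theorem \ref{triebel} also occurs. Choose one $L^\infty$-normalized wavelet for each cube $[0,2^{-j})^d$. Let $V$ send the $j$th of them to the next and annihilate all other wavelets. These cubes have disjoint subsets of at least half their measure. Hence the quasi-norms of $F_p^{s,q}$ and $B_p^{s,p}$ are equivalent on series of the chosen wavelets, by \cite[Proposition 2.7]{FJ} if $p<\infty$ and directly if $p=\infty$. So $I-V$ is invertible on $F_p^{s,q}$ exactly when $s<d/p$, for every $q$.
\end{remark}

\section{\textbf{Wavelet matrices and Key lemmas}}\label{key}

\subsection{Wavelet matrices}
Let $\psi^0$ be the Meyer scaling function on $\mathbb{R}^d$ and $\psi^1,\dots,\psi^{2^d-1}$ the Meyer wavelets. Let $\Lambda$ consist of the pairs $\lambda=(Q_\lambda,\iota)$ with $Q_\lambda$ dyadic, $l(Q_\lambda)\leq1$ and $1\leq\iota<2^d$, where $\iota=0$ is also allowed at level $0$. The levels of $\lambda,\mu\in\Lambda$ are always denoted by $j,k$. Put $x_\lambda=x_{Q_\lambda}$ and $\psi_\lambda=\psi^\iota(2^j(\cdot-x_\lambda))$, and let $e_\mu$ be the unit sequences.

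The sequence spaces $b_p^{s,q}$ and $f_p^{s,q}$ are defined as in Section \ref{statements}, with $g_j=2^{js}\sum|c_\lambda|\chi_{Q_\lambda}$, summed over level $j$. The map $f\mapsto\{2^{jd}\langle f,\psi_\lambda\rangle\}$ is an isomorphism of $B_p^{s,q}$ onto $b_p^{s,q}$ and of $F_p^{s,q}$ onto $f_p^{s,q}$; see \cite{FJ,Tr}. We abbreviate $b_z=b_p^{s,p}$ and use the quasi-norm
\[
\|c\|_z=\|\{2^{j\sigma}c_\lambda\}\|_{l^p}.
\]
The same symbol denotes the operator norm. On a single level, the quasi-norms of $b_p^{s,q}$, $f_p^{s,q}$ and $b_z$ are uniformly equivalent.

Identify $Q$ with the point $(x_Q,l(Q))$ of the upper half-space, and let $\rho$ be the hyperbolic distance divided by $\log2$. We apply it to indices through their cubes. The level is $1$-Lipschitz for $\rho$, and
\begin{equation}\label{metric}
2^{\rho(Q,R)}\approx\frac{(l(Q)+l(R)+|x_Q-x_R|)^2}{l(Q)l(R)},\qquad \sup_R\sum_{\lambda}2^{-r\rho(\lambda,R)}<\infty\quad(r>d).
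\end{equation}

Two dyadic cubes of equal size are \emph{neighbors} if their closures meet. For a dyadic cube $R$ of any size and $n\geq0$, let $\Lambda_n(R)$ be the set of $\lambda$ with $Q_\lambda\subset R$ and $l(Q_\lambda)=2^{-n}l(R)$. A \emph{block of type $(n,n')$} is a set $\Lambda_n(R)\times\Lambda_{n'}(R')$ with $l(R)=l(R')$, of one of two kinds:
\begin{itemize}
\item \emph{near}: $R,R'$ are neighbors and $\min(n,n')=0$;
\item \emph{far}: $R,R'$ are not neighbors, but their parents are.
\end{itemize}
The blocks partition $\Lambda\times\Lambda$. We always have $R'\subset7R$, and on a block
\begin{equation}\label{onblock}
j-k=n-n',\quad 1+2^{\min(j,k)}|x_\lambda-x_\mu|\approx2^{\min(n,n')},\quad\rho(\lambda,\mu)=n+n'+O(1).
\end{equation}
For a matrix $A$ let $A_{n,n'}$ be its restriction to the blocks of type $(n,n')$. We consider only matrices for which each $A_{n,n'}$ has bounded entries, and we set
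\[
\gamma_A(z)=\limsup_{n+n'\to\infty}\frac{\log_2\|A_{n,n'}\|_z}{n+n'}.
\]

\subsection{Key Lemmas}

\begin{lemma}\label{gamma}
The function $\gamma_A$ is convex and Lipschitz on $\PP$, unless it is identically $+\infty$ or $-\infty$. Moreover,
\begin{equation}\label{small}
\gamma_A(1,s-\tau(u))\leq\gamma_A(u,s)\qquad(u\geq1).
\end{equation}
If $\gamma_A(z)<0$, then $A$ is bounded on $b_p^{s,q}$ for every $q$, the sums defining $Ac$ converge absolutely, and $A$ preserves coordinatewise convergence of bounded sequences in this space.
\end{lemma}

\begin{proof}
Sorting the blocks by $(x_{R'}-x_R)/l(R)$ splits $A_{n,n'}$ into at most $7^d$ direct sums. So $\|A_{n,n'}\|_z$ is comparable to the supremum of $2^{\sigma(n-n')}\|A'\|_{l^p\to l^p}$ over the blocks $A'$ of this type. A block has $O(2^{dn})$ rows and $O(2^{dn'})$ columns, which gives the Lipschitz bound.

The function $u\mapsto\log\|A'\|_{l^p\to l^p}$ is convex on $[0,1]$ by the Riesz-Thorin theorem. It majorizes the logarithm of the largest $l^p$ quasi-norm of a column, which is convex in $u$, and it equals that function for $u\geq1$. Hence it is convex on $[0,\infty)$ and nondecreasing on $[1,\infty)$. This proves convexity and \eqref{small}.

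Since $A_{n,n'}$ shifts all levels by the same amount, its norm on $b_p^{s,q}$ is $O(\|A_{n,n'}\|_z)$. If $\gamma_A(z)<0$, then $\sum A_{n,n'}$ converges geometrically in operator norm. Changing the phases of the $c_\mu$ gives absolute convergence in each row. The last assertion holds because the rows of $A_{n,n'}$ are finitely supported.
\end{proof}

The next lemma belongs to a family of results in which frequency localized estimates are combined with a logarithmic loss \cite{Se,PRS}. Its proof adapts the martingale arguments of Davis and Burkholder; see \cite{Bu}.

\begin{lemma}\label{fbound}
If $\gamma_A(1/p,s)<0$ and $\gamma_A(1/q,s)<0$, then $A$ is bounded on $f_p^{s,q}$.
\end{lemma}

\begin{proof}
We may assume $p\neq q$. Fix $n,n'$, let $L=n+n'+1$, and let $M$ be the larger of the norms of $A_{n,n'}$ at the two points. Keep only the blocks for which $(x_{R'}-x_R)/l(R)$ has a given value and the level $i$ of $R$ lies in a given class modulo $L$. It suffices to bound this part by $CM$, because there are $O(L)$ parts and $M$ decays exponentially in $L$.

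Let $c$ be a sequence and $c'$ its image. For each retained block put
\[
F_R=\sum_{\mu\in\Lambda_{n'}(R')}2^{ks}|c_\mu|\chi_{Q_\mu},\qquad H_R=\sum_{\lambda\in\Lambda_n(R)}2^{js}|c'_\lambda|\chi_{Q_\lambda},
\]
and let $F=(\sum F_R^q)^{1/q}$, $H=(\sum H_R^q)^{1/q}$. Both $F_R$ and $H_R$ are constant on cubes of level $i+L$, and
\begin{equation}\label{twobounds}
\|H_R\|_{L^r}\lesssim M\|F_R\|_{L^r},\qquad r\in\{p,q\}.
\end{equation}

\emph{The case $q<p=\infty$.} Fix $P$. The cubes $R\subset P$ have $R'\subset7P$, so by \eqref{twobounds} with $r=q$ they contribute $O(M^q\|c\|^q)$ to the average over $P$. At most $n$ cubes $R\supsetneq P$ have indices $\lambda$ with $Q_\lambda\subset P$, and at most one of these is retained. For that one use $r=\infty$.

\emph{The case $q<p<\infty$.} Let $w\geq0$ have norm $1$ in $L^{(p/q)'}$. Let $w_i(x)$ be the supremum of its averages over the dyadic cubes containing $x$ of level at most $i$. For $R$ of level $i$,
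\[
\int H_R^qw\leq\int H_R^qw_i+\int H_R^q(w_{i+L}-w_i).
\]
On $R$ the function $w_i$ is a constant which is $\lesssim\inf_{R'}\MM w$. The increments $w_{i+L}-w_i$ are nonnegative and telescope. Therefore
\[
\int H^qw\lesssim\int\big(M^qF^q+\sup_RH_R^q\big)\MM w.
\]
Since $\|\sup_RH_R\|_{L^p}^p\lesssim M^p\sum\|F_R\|_{L^p}^p\leq M^p\|F\|_{L^p}^p$, we get $\|H\|_{L^p}\lesssim M\|F\|_{L^p}$.

\emph{The case $p<q$.} Let $F_{\leq i}$ be defined like $F$, using only the $R$ of level at most $i$. Consider $\mu\in\Lambda_{n'}(R')$ with $c_\mu\neq0$ and $R$ of level $i$. Then $F_{\leq i}$ is constant on $Q_\mu$, and $F_{\leq i-L}$ is constant on $R'$. Choose $\kappa\in\mathbb{Z}$ with $2^\kappa<F_{\leq i}\leq2^{\kappa+1}$ on $Q_\mu$. Assign $c_\mu$ to a sequence $c^\flat$ if $F_{\leq i-L}\leq2^{\kappa-1}$ on $R'$, and to a sequence $c^\kappa$ otherwise. Superscripts will indicate the sequence used.

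At a given point, each $\kappa$ accounts for at most one nonzero $F_R^\flat$. Hence $\sum(F_R^\flat)^p\lesssim F^p$, and
\[
\|H^\flat\|_{L^p}^p\leq\sum\|H_R^\flat\|_{L^p}^p\lesssim M^p\|F\|_{L^p}^p.
\]
Next, $F^\kappa\leq2^{\kappa+1}$, and every $R'$ used by $c^\kappa$ lies in $O_\kappa=\{F>2^{\kappa-1}\}$. Thus $\|H^\kappa\|_{L^q}\lesssim M2^\kappa|O_\kappa|^{1/q}$, and $H^\kappa$ vanishes outside $O_\kappa^*=\{\MM\chi_{O_\kappa}\geq7^{-d}\}$. Let $\widetilde H$ correspond to $\sum_\kappa c^\kappa$. Outside $O_h^*$ only the terms with $\kappa<h$ contribute. If $q<\infty$ and $0<\eta<q-p$, Chebyshev's inequality gives
\[
|\{\widetilde H>M2^h\}|\lesssim|O_h|+\sum_{\kappa<h}2^{-(q-\eta)(h-\kappa)}|O_\kappa|.
\]
If $q=\infty$, then $|\{\widetilde H>CM2^h\}|\lesssim|O_h|$. Multiply by $2^{hp}$ and sum over $h$.
\end{proof}

The lift $\langle D\rangle^{-m}$ is an isomorphism which raises $s$ by $m$ in both scales. In Sections \ref{key} and \ref{positive} we therefore identify $T$ with the matrix $t_{\lambda\mu}=2^{jd}\langle T\langle D\rangle^{-m}\psi_\mu,\psi_\lambda\rangle$. The following estimates are standard; compare \cite{To}.

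\begin{lemma}\label{matrix}
Let $z\in\Omega$, $N\geq0$ and $\epsilon>0$, with $\epsilon<s-\tau(u)$ in setting {\rm(a)}. Then the matrix
\[
T^\sharp=\big\{|t_{\lambda\mu}|\,2^{\epsilon\rho(\lambda,\mu)}(1+|x_\lambda-x_\mu|)^N\big\}
\]
satisfies $\gamma_{T^\sharp}(z)<0$. Conversely, every matrix with bounded entries which vanishes when $\rho(\lambda,\mu)$ is large is the matrix of some $T\in Op\widetilde{\mathcal{S}}^m_{1,1}$.
\end{lemma}

\begin{proof}
Integration by parts gives $|\partial^\nu T\langle D\rangle^{-m}\psi_\mu(x)|\lesssim2^{k|\nu|}(1+2^k|x-x_\mu|)^{-N'}$ for all $\nu,N'$. Use the vanishing moments of $\psi_\lambda$ if $j>k$, and only the size estimates if $j\leq k$. By \eqref{onblock}, on blocks of type $(n,n')$ we get
\begin{equation}\label{entries}
|t_{\lambda\mu}|\lesssim_{N'}2^{-N'n-dn'}.
\end{equation}
In setting (b), the same argument for the adjoint improves this to $2^{-N'(n+n')}$. Since $|x_\lambda-x_\mu|\lesssim2^n$, counting rows and columns yields $\|T^\sharp_{n,n'}\|_z\lesssim2^{-n-(s-\tau(u)-\epsilon)n'}$ in (a), and arbitrarily fast decay in (b).

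For the converse, the symbol of $T\langle D\rangle^{-m}$ is
\[
\sum_{\lambda,\mu}t_{\lambda\mu}\,\psi_\lambda(x)\,\overline{\widehat{\psi^{\iota(\mu)}}(2^{-k}\xi)}\,e^{2\pi i\langle x_\mu-x,\xi\rangle}.
\]
Only terms with $2^j\approx2^k\approx1+|\xi|$ and $|x_\lambda-x_\mu|\lesssim2^{-k}$ occur, so termwise differentiation gives the $\mathcal{S}^0_{1,1}$ estimates. The symbol of $T^*$ has the same form with $\langle D\rangle^m\psi_\lambda$ in place of $\psi_\lambda$, and it lies in $\mathcal{S}^m_{1,1}$.
\end{proof}

The operator does act through its matrix on all our spaces. In setting (b) this follows from continuity on $S'$. In (a) the truncated operators are continuous on $S'$ and satisfy \eqref{entries} uniformly, so it follows by dominated convergence.

We now estimate the inverse by the conjugation method of Combes and Thomas \cite{CT}.

\begin{lemma}\label{inverse}
Let $z=(1/p,s)\in\Omega$. Let $X=b_p^{s,q}$, or let $X=f_p^{s,q}$ with $(1/q,s)\in\Omega$. Suppose that $T$ is invertible on $X$, and let $G$ be the matrix with columns $T^{-1}e_\mu$. Then:
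\begin{enumerate}
\item $z$ belongs to the open convex set $K_G=\{z'\in\Omega:\gamma_G(z')<0\}$;
\item $G$ is the inverse of $T$ on $b_{p_1}^{s_1,q_1}$ for all $(1/p_1,s_1)\in K_G$ and all $q_1$;
\item for small $\delta>0$, $G$ remains bounded on finitely supported sequences when $s$ is replaced by $s\pm\delta$ in the quasi-norm of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas \ref{gamma}--\ref{matrix}, $T^\sharp$ is bounded on $X$ for some $\epsilon>0$. Let $h:\Lambda\to\mathbb{R}$ be bounded and $1$-Lipschitz for $\rho$. For $0<\delta\leq\epsilon$ we have $2^{\delta\rho}-1\leq(\delta/\epsilon)2^{\epsilon\rho}$. Hence $2^{\delta h}T2^{-\delta h}-T$ has norm $O(\delta)$ on $X$. For small $\delta$ a Neumann series gives
\begin{equation}\label{conjugate}
\|2^{\delta h}T^{-1}2^{-\delta h}\|_{X\to X}\lesssim1
\end{equation}
uniformly in $h$. Taking $h=\pm\min(j,\kappa)$ and letting $\kappa\to\infty$ proves (3).

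For a block $E\times E'$ of type $(n,n')$ take $h=\min(\rho(\cdot,E'),\rho(E,E'))$. By \eqref{onblock} and \eqref{conjugate}, this block of $G$ has norm $O(2^{-\delta(n+n')})$ on $X$. Each of $E,E'$ lies on one level, so the same bound holds on $b_z$. This proves (1).

By definition $TGe_\mu=e_\mu$. The sequence $Te_\mu$ consists of the coefficients of a Schwartz function, so its finite truncations converge in $X$. Hence $GTe_\mu=e_\mu$. Both identities extend to the spaces in (2) by the last assertion of Lemma \ref{gamma}.
\end{proof}

\section{Proof of Positive results}\label{positive}

By Lemma \ref{inverse}, invertibility on $B_p^{s,q}$ does not depend on $q$, and $\RR(T)$ is the union of the open convex sets $K_G$. If two of them meet, their matrices are inverses of $T$ on a common space and so coincide. Thus the sets $K_G$ are the components of $\RR(T)$. The inverses on different components differ on some wavelet. This proves all of Theorem \ref{besov} except admissibility.

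Two more lemmas are needed. For $R$ of level $i$ put $\|c\|_{z,R}=2^{-i\sigma}\|c\|_z$. If $c$ is supported in $\Lambda_n(R)$, H\"older's inequality gives
\begin{equation}\label{holder}
\|c\|_{z,R}\lesssim2^{-n\min(s'-s,\,\sigma'-\sigma)}\|c\|_{z',R}.
\end{equation}

\subsection{Comparison of inverses}

\begin{lemma}\label{comparable}
If $z_0,z_1\in\RR(T)$ and $z_0\preceq z_1$, then they lie in the same component.
\end{lemma}

\begin{proof}
Moving $z_1$ up slightly within its component, we may assume $z_0\prec z_1$. Let $G_0,G_1$ be the inverses. For $N\geq1$ and $0<\eta<1\leq\kappa$ let $\omega(\lambda)=\min(1+\eta|x_\lambda|,\kappa)^N$. Then
\[
|\omega(\lambda)/\omega(\mu)-1|\leq\eta(1+|x_\lambda-x_\mu|)^N.
\]
By Lemma \ref{matrix}, $\|\omega T\omega^{-1}-T\|_{z_1}\lesssim_N\eta$. So for small $\eta$ the operators $\omega G_1\omega^{-1}$ are bounded on $b_{z_1}$ uniformly in $\kappa$. Letting $\kappa\to\infty$ shows that $\{(1+|x_\lambda|)^N(G_1e_\mu)_\lambda\}\in b_{z_1}$ for every $N$.

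Apply \eqref{holder} on each level of each unit cube and sum. We obtain $G_1e_\mu\in b_{z_0}$. Since $T$ is injective on $b_{z_0}$, it follows that $G_1e_\mu=G_0e_\mu$.
\end{proof}

\subsection{Extrapolation of invertibility}

\begin{lemma}\label{local}
Every $z\in\Omega$ has a neighborhood with the following property. If $z_0,z_1\in K_G$ lie in this neighborhood and $z_0\prec z\prec z_1$, then $z\in K_G$.
\end{lemma}

\begin{proof}
Choose $0<\epsilon\leq1$ and the neighborhood so that $T^\sharp$ is bounded on $b_{z_0}$, $|\sigma_1-\sigma_0|\leq\epsilon/4$ and $d|u_1-u_0|\leq\epsilon/8$. We claim that for every block $E\times E'=\Lambda_n(R)\times\Lambda_{n'}(R')$ and every $c$ supported in $E'$,
\begin{equation}\label{gain}
\|\chi_EGc\|_{z_1,R}\lesssim\|c\|_{z_0,R}.
\end{equation}
Given this, we apply \eqref{holder} to both sides and obtain $\|G_{n,n'}\|_z\lesssim2^{-\delta(n+n')}$ with $\delta>0$, as required.

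Consider first a near block. If $n'=0$, the two quasi-norms of $c$ are comparable, and we use the boundedness of $G$ on $b_{z_1}$. If $n=0$, those of $\chi_EGc$ are comparable, and we use its boundedness on $b_{z_0}$.

For a far block take a function $0\leq\Phi\leq1$ on the closed half-space which equals $1$ on $R\times[0,l(R)]$, is supported in $2R\times[0,2l(R)]$, and has Lipschitz constant $O(1/l(R))$. Put $\varphi(\lambda)=\Phi(x_\lambda,2^{-j})$. Then $\varphi=1$ on $E$ and $\varphi=0$ on $E'$, so in $b_{z_0}$ we have
\begin{equation}\label{commutator}
\chi_EGc=\chi_E[\varphi,G]c=\chi_EG[T,\varphi]Gc.
\end{equation}
If $\varphi(\lambda)\neq0$, then \eqref{metric} gives $2^{-j}/l(R)\approx2^{-\rho(\lambda,R)}$ and
\[
|\varphi(\lambda)-\varphi(\mu)|\lesssim\frac{|x_\lambda-x_\mu|+|2^{-j}-2^{-k}|}{l(R)}\lesssim2^{-\rho(\lambda,R)+\rho(\lambda,\mu)}.
\]
If $\varphi(\mu)\neq0$, exchange $\lambda$ and $\mu$ and use the triangle inequality. In all cases
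\[
|\varphi(\lambda)-\varphi(\mu)|\lesssim\min\big(1,2^{-\rho(\lambda,R)+2\rho(\lambda,\mu)}\big)\leq2^{-\epsilon\rho(\lambda,R)/2}\,2^{\epsilon\rho(\lambda,\mu)}.
\]
Thus $|[T,\varphi]c'|\lesssim2^{-\epsilon\rho(\cdot,R)/2}\,T^\sharp|c'|$ for $c'\in b_{z_0}$.

One factor $2^{-\epsilon\rho(\cdot,R)/4}$ absorbs the change of weight $2^{(j-i)(\sigma_1-\sigma_0)}$. Multiplication by the other maps $l^{p_0}$ into $l^{p_1}$ uniformly in $R$. This is clear if $u_1\leq u_0$, and otherwise it follows from H\"older's inequality and \eqref{metric}. Hence $\|[T,\varphi]c'\|_{z_1,R}\lesssim\|c'\|_{z_0,R}$. The same matrix $G$ is bounded on $b_{z_0}$ and $b_{z_1}$, so \eqref{commutator} gives \eqref{gain}.
\end{proof}

\subsection{Proof of Theorem \ref{besov}}
We first show that
\begin{equation}\label{order}
z_0,z_1\in\RR(T),\quad z_0\prec z\prec z_1\quad\Longrightarrow\quad z\in\RR(T).
\end{equation}
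By Lemma \ref{comparable}, $z_0$ and $z_1$ lie in one set $K_G$. The set $\mathcal{I}=\{y\in\PP:z_0\prec y\prec z_1\}$ is convex. It lies in $\Omega$, because $s-\tau(u)=\min(s,\sigma+d)$ is increasing for our order. The set $\mathcal{I}\cap K_G$ is open and contains the midpoint of $z_0$ and $z_1$.

It is also closed in $\mathcal{I}$. Indeed, a limit point $y\in\mathcal{I}$ has $\gamma_G(y)\leq0$. By convexity of $\gamma_G$, the points $y+\eta(z_0-y)$ and $y+\eta(z_1-y)$ lie in $K_G$ for $0<\eta\leq1$. For small $\eta$, Lemma \ref{local} gives $y\in K_G$. Therefore $\mathcal{I}\subset K_G$, which proves \eqref{order}.

The empty set is admissible, with $\alpha=\beta=\tau$. If $\RR(T)$ is not empty, put
\[
\alpha_0(u)=\inf_{z_0\in\RR(T)}\max(s_0,\sigma_0+du),\qquad \beta_0(u)=\sup_{z_1\in\RR(T)}\min(s_1,\sigma_1+du).
\]
These functions are nondecreasing and $d$-Lipschitz, or identically infinite. By \eqref{order} and openness, $\RR(T)=\{\alpha_0<s<\beta_0\}$. Let
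\[
\alpha(u)=\alpha_0(\min(u,1))+\tau(u)\geq\alpha_0(u),\qquad\beta=\max(\alpha,\beta_0).
\]
If $(u,s)\in\RR(T)$ and $u>1$, then $(1,s-\tau(u))\in\RR(T)$ by \eqref{small}, so $s>\alpha(u)$. Hence $\RR(T)=\{\alpha<s<\beta\}$. Conditions (i) and (ii) hold by construction, and (iii) holds because the components are convex. \qed

\subsection{Proof of Theorem \ref{triebel} and Corollary \ref{hilbert}}
Part (1) is contained in Lemma \ref{inverse}. In (2) the two points have the same $s$, so they are comparable and lie in one set $K_G$. By Lemma \ref{fbound}, $T$ and $G$ are bounded on $f_p^{s,q}$. They are inverse to each other there, since $f_p^{s,q}\subset b_p^{s,\infty}$.

Condition \eqref{diamond} says that $(1/2,s_0)\preceq(1/p,s)\preceq(1/2,s_1)$. The corollary follows from openness, \eqref{order} and the two theorems. \qed

\section{Proof of Negative results}\label{negative}

Each supporting line of $U$ will be produced by a shift on the tree of dyadic cubes. A line which supports one component may cut through another, so a direct sum of shifts is not enough. We will couple each shift to operators which switch it off outside its own component.

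\subsection{Construction of shifts}
Let $\mathcal{T}$ be the tree of dyadic subcubes of $Q_0=[0,1)^d$, with the children of all cubes ordered in the same way. Let $X_z$ be the space of sequences on $\mathcal{T}$ with the quasi-norm $\|\cdot\|_z$.

Fix $\theta\in[0,d]$. Call a level $j\geq1$ \emph{thin} if $\lfloor j\theta/d\rfloor>\lfloor(j-1)\theta/d\rfloor$. The \emph{$\theta$-children} of a cube of level $j-1$ are its first child alone if $j$ is thin, and all its children otherwise. For $\kappa\in\mathbb{R}$ define
\[
V_{\kappa,\theta}\,e_Q=2^{-\kappa}\sum_{Q'}e_{Q'},\qquad (W_{\kappa,\theta}\,v)_Q=2^{\kappa}\operatorname*{mean}_{Q'}v_{Q'},
\]
where $Q'$ runs over the $\theta$-children of $Q$. Then $W_{\kappa,\theta}V_{\kappa,\theta}=I$. The operator $V_{\kappa,d}$ is the shift in Lemari\'e's example, and $W_{\kappa,0}$ is a discrete relative of Ching's operator.

Up to a factor $2^d$, each cube has $2^{(d-\theta)n}$ $\theta$-descendants of generation $n$. It follows that
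\begin{equation}\label{powers}
\|V_{\kappa,\theta}^n\|_z\approx2^{n(s-\kappa-\theta u)},\qquad\|W_{\kappa,\theta}^n\|_z\approx2^{n(\kappa+\theta\min(u,1)+\tau(u)-s)},
\end{equation}
with constants depending only on $d$ and $u$. For any $Q$, the first norm is attained up to such constants at $e_Q$. The second is attained at $V_{\kappa,\theta}^ne_Q$ if $u\leq1$, and at the unit sequence of the first descendant of $Q$ of generation $n$ if $u>1$.

We call each of these operators a \emph{shift}. For a shift $Y$, let $U_Y$ be the open convex set on which its exponent in \eqref{powers} is negative. On $U_Y$ we have $(I-Y)^{-1}=\sum Y^n$, with a bound depending only on $d$, $u$ and the vertical distance from $z$ to the boundary.

To place a copy of $\mathcal{T}$ in $\Lambda$, translate it to some unit dyadic cube and fix one of the $2^{3d}$ positions of a third generation descendant. Send $Q$ to $(Q^\dagger,1)$, where $Q^\dagger$ is its descendant in that position. Different choices give disjoint copies, and $\|\cdot\|_z$ changes by the factor $2^{3\sigma}$.

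The next lemma rests on the idea of Christ and Seeger \cite{CS}, also used in \cite{Park}, of superposing independent pieces at many scales.

\begin{lemma}\label{independent}
Let $Y$ be a shift acting on such a copy. If $\sum_nY^n$ is bounded on the finitely supported sequences in $f_p^{s,q}$, then $(1/q,s)\in\overline{U_Y}$.
\end{lemma}

\begin{proof}
The entries are nonnegative, so the powers $Y^n$ are uniformly bounded. Fix $n$. Choose $j_1<j_2<\cdots$ with gaps greater than $n+3$, such that the pattern of thin levels among $j_i+1,\dots,j_i+n$ does not depend on $i$. Let $v^i$ be $2^{-j_is}$ times the sum, over all $Q$ of level $j_i$, of the extremal vectors just described for $u=1/q$.

Each of $v^i$ and $Y^nv^i$ lies on one level. On the unit cube, their functions $g_j$ have the forms $\phi(2^{j_i}x)$ and $\widetilde\phi(2^{j_i}x)$. Here $\phi,\widetilde\phi$ are $\mathbb{Z}^d$-periodic, independent of $i$, and constant on cubes of level $n+3$. With norms taken on $Q_0$,
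\[
\|\widetilde\phi\|_{L^q}/\|\phi\|_{L^q}\approx\|Y^n\|_{(1/q,s)}.
\]
The functions $\phi(2^{j_i}x)$ depend on disjoint groups of binary digits. They are therefore independent and identically distributed, and
\[
\lim_{N\to\infty}N^{-1/q}\Big\|\sum_{i\leq N}v^i\Big\|_{f_p^{s,q}}=\|\phi\|_{L^q}.
\]
For $p,q<\infty$ this is the law of large numbers with bounded convergence. For $q=\infty$ the maximum of the functions tends to $\|\phi\|_{L^\infty}$ almost everywhere. For $q<p=\infty$, each $i$ with $2^{-j_i}\leq l(P)$ contributes exactly $\|\phi\|_{L^q}^q$ to the average over a subcube $P$, and at most one other $i$ contributes.

The same limit formula holds for $Y^nv^i$ and $\widetilde\phi$. Hence $\|Y^n\|_{(1/q,s)}\lesssim1$ uniformly in $n$, and \eqref{powers} finishes the proof.
\end{proof}

\subsection{Construction of switches}
Let $\zeta=(u_\zeta,s_\zeta)\in\PP$. Let $V_1,W_1$ be the shifts with parameters $(s_\zeta,0)$, and $V_2,W_2$ those with parameters $(\sigma_\zeta,d)$. Put
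\begin{align*}
U_\zeta^-&=U_{V_1}\cap U_{W_2}=\{s<s_\zeta,\ \sigma>\sigma_\zeta\},\\
U_\zeta^+&=U_{W_1}\cap U_{V_2}=\{s>s_\zeta+\tau(u),\ \sigma<\sigma_\zeta\}.
\end{align*}
The operator $P_i=I-V_iW_i$ is a projection onto $\ker W_i$. In each family of siblings, $P_1$ subtracts the mean and $P_2$ erases the first entry. Let $P_0$ subtract the first entry from every entry of the family. All three leave the root entry unchanged. Then $P_1:\ker W_2\to\ker W_1$ is a bijection with inverse $P_0$.

Let $E$ move the entry at each cube to its last child, and let $(E'w)_Q$ be the entry of $w$ at the last child of $Q$. Thus $W_2E=0$, $E'E=I$ and $E'P_2=E'$. Define
\begin{gather*}
A_\zeta(v,w)=\big((I-V_1)v+P_1P_2w,\ (I-W_2)w\big),\\
\mathcal{B}h=(P_1Eh,0),\qquad\mathcal{C}(v,w)=E'w.
\end{gather*}

\begin{lemma}\label{switch}
The operator $A_\zeta$ is invertible on $X_z^2$ for $z\in U_\zeta^-\cup U_\zeta^+$, and
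\[
\mathcal{C}A_\zeta^{-1}\mathcal{B}=0\ \text{ on }U_\zeta^-,\qquad\mathcal{C}A_\zeta^{-1}\mathcal{B}=I\ \text{ on }U_\zeta^+.
\]
It is not invertible if $u=u_\zeta$ and $s\neq s_\zeta$.
\end{lemma}

\begin{proof}
Consider the equation $A_\zeta(v,w)=(f,g)$. On $U_\zeta^-$ its unique solution is
\begin{equation}\label{left}
w=(I-W_2)^{-1}g,\qquad v=(I-V_1)^{-1}(f-P_1P_2w).
\end{equation}
In particular $w=0$ when $g=0$.

On $U_\zeta^+$, apply $W_1$ to the first equation and $V_2$ to the second. With $w_0=P_2w$ we find
\begin{equation}\label{right}
\begin{gathered}
v=-(I-W_1)^{-1}W_1f,\qquad w_0=P_0\big(f-(I-V_1)v\big),\\
w=(I-V_2)^{-1}(w_0-V_2g).
\end{gathered}
\end{equation}
Conversely, define $v,w_0,w$ by \eqref{right}. Then $f-(I-V_1)v\in\ker W_1$, so this sequence equals $P_1w_0$. Applying $W_2$ and $P_2$ to $(I-V_2)w=w_0-V_2g$ gives $(I-W_2)w=g$ and $P_2w=w_0$. So $(v,w)$ is a solution. If $(f,g)=\mathcal{B}h$, then $v=0$ and $w_0=Eh$, whence $E'w=h$.

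Finally let $u=u_\zeta$. If $s>s_\zeta$, then $I-W_2$ is invertible, and $A_\zeta(v,w)=(e_{Q_0},0)$ forces $w=0$ and $v=\sum V_1^ne_{Q_0}\notin X_z$. If $s<s_\zeta$, then $w=\sum V_2^ne_{Q_0}$ belongs to $X_z$ and to $\ker(I-W_2)$. Since $I-V_1$ is then invertible, $A_\zeta$ is not injective.
\end{proof}

\subsection{Proof of Theorem \ref{realize}}
Let $U,\alpha,\beta$ be as in Definition \ref{admissible}, and let $Z=\{u:\alpha(u)=\beta(u)\}$. By (i) and (ii), $\beta-\alpha$ is nonincreasing on $[1,\infty)$. So $Z\cap[1,\infty)$ is a half-line $[u^*,\infty)$ or is empty, in which case we put $u^*=1$. Call $\zeta=(u,\alpha(u))$ a \emph{pinch} if $u\in Z\cap[0,u^*]$. The pinches form a bounded set.

For $z\in U$ put $\Delta(z)=\min(s-\alpha(u),\beta(u)-s)>0$. If $\zeta$ is a pinch, then
\begin{equation}\label{sides}
z\in U_\zeta^-\ \text{ if }u<u_\zeta,\qquad z\in U_\zeta^+\ \text{ if }u>u_\zeta,
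\end{equation}
and all the defining inequalities hold with margin at least $\Delta(z)$. Indeed, $\beta$ and $\alpha-\tau$ are nondecreasing, while $\alpha-du$ and $\beta-du$ are nonincreasing. In the second case we also use that necessarily $u_\zeta<1$.

\subsubsection*{Choice of shifts}
Let $K$ be a component of $U$, lying over the interval $J$. This interval meets $[0,1]$. If $\beta$ is finite, choose at each rational point of $J$ a supporting line $\kappa+\theta u$ of $\beta|_J$ with $0\leq\theta\leq d$, and take $V_{\kappa,\theta}$. If $\alpha$ is finite, do the same for $\alpha|_J$ at each rational point of $J\cap[0,1]$, and take $W_{\kappa,\theta}$. Call this family $\mathcal{Y}_K$.

The first kind of shift has $\kappa\geq\beta(0)-d$, and the second has $\kappa\leq\alpha(1)$. So their entries are bounded uniformly, also in $K$. By (ii) and (iii), every $z\in K$ lies in each $U_Y$, $Y\in\mathcal{Y}_K$, with margin at least $\Delta(z)$.

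The convex set $\bigcap_Y\overline{U_Y}$ agrees with $\overline K$ over $\overline J$. Its section over a finite endpoint not in $J$ is a single point, so by convexity it does not extend past that endpoint. It therefore equals $\overline K$. Consequently, for $\delta>0$,
\begin{equation}\label{interior}
(u,s-\delta),\ (u,s+\delta)\in\bigcap_{Y\in\mathcal{Y}_K}\overline{U_Y}\quad\Longrightarrow\quad(u,s)\in K.
\end{equation}

\subsubsection*{Definition of the operator}
Suppose first that $K$ ends at a pinch $\zeta$ on the left and at a pinch $\zeta'$ on the right. For $Y\in\mathcal{Y}_K$ define, on $X_z^2\oplus X_z^2\oplus X_z$,
\[
T_Y(\xi,\eta,v)=\big(A_\zeta\xi-\mathcal{B}v,\ \ A_{\zeta'}\eta-\mathcal{B}\mathcal{C}\xi,\ \ v-Y(\mathcal{C}\xi-\mathcal{C}\eta)\big).
\]
If $0\in J$, omit $\xi$ and the first component, and replace $\mathcal{C}\xi$ by $v$. If $J$ is unbounded, omit $\eta$, the second component and the term $\mathcal{C}\eta$.

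For $z\in U$, \eqref{sides} and Lemma \ref{switch} allow us to eliminate $\xi$ and $\eta$. The Schur complement is
\[
I-Y(I-\mathcal{C}A_{\zeta'}^{-1}\mathcal{B})\,\mathcal{C}A_\zeta^{-1}\mathcal{B}=\begin{cases}I-Y,&z\in K,\\ I,&z\in U\setminus K,\end{cases}
\]
and the result is the same when a switch is omitted. So $T_Y$ is invertible for every $z\in U$. For $z\in K$ the last diagonal block of its inverse is $\sum Y^n$.

Take all the operators $T_Y$, for all components, together with the operators $A_\zeta$ for a countable dense set of pinches. Each acts on at most five copies of $\mathcal{T}$. Give each its own unit cube and place its copies there. Let $T$ be their direct sum, extended by the identity on the rest of $\Lambda$. This matrix has bounded entries and vanishes when $\rho$ is large. By Lemma \ref{matrix} it defines an operator in $Op\widetilde{\mathcal{S}}^m_{1,1}$.

\subsubsection*{The Besov spaces}
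Fix $z\in U$. By \eqref{powers}, \eqref{left}, \eqref{right} and the uniform margin $\Delta(z)$, the inverses of the summands are uniformly bounded. Thus $U\subset\RR(T)$.

Let $G$ be the inverse on a component $K$ of $U$, so that $K\subset K_G$. For each $Y\in\mathcal{Y}_K$, the matrix $\sum Y^n$ is a submatrix of $G$. If $z\in K_G$, then $G$ is bounded on $b_{(u,s\pm\delta)}$ for small $\delta$. Lemma \ref{independent} with $p=q$ and \eqref{interior} give $z\in K$. So every component of $U$ is a component of $\RR(T)$.

By Theorem \ref{besov} the vertical sections of $\RR(T)$ are intervals. Hence $\RR(T)$ and $U$ agree over every $u\notin Z$. The last assertion of Lemma \ref{switch}, density and openness show that $\RR(T)$ has no point over $Z\cap[0,u^*]$. If $u^*\in Z$, it has none beyond $u^*$ either, because the lengths of its sections are nonincreasing on $[1,\infty)$. Therefore $\RR(T)=U$.

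\subsubsection*{The Triebel-Lizorkin spaces}
If $(1/p,s)$ and $(1/q,s)$ lie in $U$, then $T$ is invertible on $F_p^{s,q}$ by Theorem \ref{triebel}. Conversely, suppose that it is invertible there. By Lemma \ref{inverse}, $(1/p,s)$ lies in a component $K=K_G$ of $U$, and $G$ is bounded on the finitely supported sequences in $f_p^{s\pm\delta,q}$. The same then holds for its submatrices $\sum Y^n$, $Y\in\mathcal{Y}_K$. Lemma \ref{independent} and \eqref{interior} give $(1/q,s)\in K$. \qed

\end{document}
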